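\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{excont}{Example \ref{ex:poly}}

\newcommand{\Rm}{\mathbb{R}}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\supp}{supp}

\title{\LARGE \bf Short Proofs of the Rank Theorems for Separable Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give elementary proofs of the two main structural results of Stein, Ozdaglar, and Parrilo on continuous games. The first replaces any Nash equilibrium of a separable game of rank $\rho$ by one with the same payoffs in which player $i$ uses at most $\rho_i+1$ pure strategies. The second says that separability, finite rank, and a reduction property of countably supported strategies are equivalent. We obtain the first by removing one atom at a time from a positive functional, and the second by Lagrange interpolation. The proofs are self-contained and use no separation theorem, no form of Carath\'eodory's theorem, and no topology on measures.
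\end{abstract}

\section{Introduction}

An equilibrium of a game with infinitely many pure strategies may have to randomize over infinitely many of them. Dresher, Karlin, and Shapley found that in zero-sum games this can be avoided when the payoff is separable, that is, a finite sum of products of functions of the individual strategies \cite{dks,karlin}. Stein, Ozdaglar, and Parrilo extended the theory to nonzero-sum games with any finite number of players \cite{sop}. They attached a rank to every continuous game and proved two theorems about it: the rank bounds the number of pure strategies needed in equilibrium \cite[Theorem 3.3]{sop}, and the games of finite rank are exactly the separable ones \cite[Theorem 3.7]{sop}.\footnote{Numbers refer to the arXiv version of \cite{sop}.} The bound generalizes a result of Lipton, Markakis, and Mehta on bimatrix games \cite{lmm}.

In this paper we reprove both theorems in full. Instead of quotients of spaces of measures, we work with one space of functions $F_i$ for each player. It is spanned by the constants and the opponents' payoffs, viewed as functions of player $i$'s strategy. Each theorem then follows from one short lemma about finite-dimensional spaces of functions.

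Our first contribution is a direct proof of the \textit{support bound}. The argument in \cite{sop} passes to a finitely supported equilibrium using weak* density, the compactness of convex hulls, and Carath\'eodory's theorem, and then applies Carath\'eodory's theorem again in a quotient space. We use a single induction. Among the nonnegative functions in $F_i$ with maximum one, we take the one of least expected value. A point where it peaks is the first atom, its expected value is the weight of that atom, and its zero set carries all the remaining atoms.

Our second contribution is a shorter proof of the \textit{characterization}. In \cite{sop} this requires an auxiliary decomposition theorem, an induction on the number of players, a fact about countable convex combinations which is quoted without proof, and properties of quotients of topological vector spaces. Here one implication is immediate, and each of the other three is an explicit formula.

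Our arguments have antecedents in several areas. The observation that a player may redistribute probability among best responses, provided the opponents' payoffs are unaffected, comes from \cite{lmm,sop}. The statement of Lemma \ref{lem:atoms} is classical, being the compact case of the theorem of Tchakaloff and Richter \cite{tchakaloff,richter}. The shortest route to the support bound previously available, as far as we know, is to quote that theorem. Its standard proofs, including the simplified ones in \cite{bt,schmudgen,su}, have two stages. A supporting hyperplane argument with a reduction of dimension produces finitely many atoms, and Carath\'eodory's theorem then reduces their number. Those proofs also cover measurable functions, which are not needed here. Our induction replaces both stages and relies on neither theorem.

Subtracting as much mass as possible at a point is a familiar idea, seen in the usual proof of Minkowski's theorem on extreme points and in the ordered maximal mass measures of moment theory \cite{schmudgen,ms}. Passing to the zero set of a nonnegative function goes back to Richter and underlies the core variety \cite{bf}. The step we have not found in this literature is to select the function first, by a minimization, and read the atom off from it. This is what removes the need for a supporting hyperplane.

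The tools in the characterization are also known in other settings. Sums of products are recognized through their sections in the work of Neuman \cite{neuman} and of \v{C}adek and \v{S}im\v{s}a \cite{cs}, and in the theory of minimal subspaces of tensors \cite{fh}. Correcting a nearly exact positive quadrature rule at a fixed set of nodes is the idea of Davis \cite{davis}. Our choice of points in the infinite rank case is the pivoting rule of Gaussian elimination and of empirical interpolation \cite{bmnp}.

Section \ref{sec:basic} contains the definitions, expresses the rank in terms of $F_i$, and proves the two lemmas. Section \ref{sec:rank} proves the two theorems. We end with some concluding remarks.

\section{Basic Theory of Section Spaces}
\label{sec:basic}

We keep the notation of \cite{sop}. Players are indexed by subscripts and other objects by superscripts. We write $C=\prod_i C_i$ and $C_{-i}=\prod_{j\neq i}C_j$, and likewise for other sets and for tuples. A point is identified with the unit mass at that point, and $\mu(g)$ stands for $\int g\,d\mu$. For a space of functions $F$, the space of restrictions to a set $K$ is $F|_K$. Dimensions take values in $\{0,1,\ldots,\infty\}$.

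\begin{definition}
A \textbf{continuous game} is given by nonempty compact metric spaces $C_1,\ldots,C_n$ and continuous payoffs $u_1,\ldots,u_n:C\to\Rm$. It is \textbf{separable} if
\begin{equation}
\label{eq:sep}
u_i(s)=\sum_{j_1=1}^{m_1}\cdots\sum_{j_n=1}^{m_n}a_i^{j_1\cdots j_n}f_1^{j_1}(s_1)\cdots f_n^{j_n}(s_n)
\end{equation}
for all $i$, with real coefficients and continuous $f_i^j:C_i\to\Rm$.
\end{definition}

Let $V_i$ be the space of finite signed Borel measures on $C_i$, and let $\Delta_i\subset V_i$ be the set of probability measures, or \textbf{mixed strategies}. Payoffs extend to measures by integration against the product measure. A profile $\sigma\in\Delta$ is a \textbf{Nash equilibrium} if each $\sigma_i$ maximizes $u_i(\cdot,\sigma_{-i})$ over $\Delta_i$. A mixed strategy is \textbf{countably} (\textbf{finitely}) \textbf{supported} if it is concentrated on a countable (finite) set, and $\supp(\sigma_i)$ then denotes its set of atoms.

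\begin{example}
\label{ex:poly}
We will illustrate the constructions with the game of \cite[Example 2.3]{sop}, where $C_1=C_2=[-1,1]$ and, with superscripts denoting powers,
\begin{align*}
u_1(x,y)&=2xy+3y^3-2x^3-x-3x^2y^2,\\
u_2(x,y)&=2x^2y^2-4y^3-x^2+4y+x^2y.
\end{align*}
\end{example}

\begin{definition}
Let $X_i$ consist of the $\mu\in V_i$ with $u_j(\mu,s_{-i})=0$ for all $j$ and all $s_{-i}\in C_{-i}$. Define $Y_i$ in the same way, but only for $j\neq i$. Two measures are \textbf{almost payoff equivalent} if their difference is in $Y_i$. The \textbf{rank} of the game is $\rho=(\rho_1,\ldots,\rho_n)$, where $\rho_i=\dim\Delta_i/Y_i$ is the dimension of the affine hull of the image of $\Delta_i$ in $V_i/Y_i$. The number $\dim\Delta_i/X_i$ is defined similarly. The game has \textbf{finite rank} if every $\rho_i$ is finite.
\end{definition}

These are the definitions of \cite{sop}. We now restate them in terms of functions on $C_i$.

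\begin{definition}
The \textbf{section spaces} of player $i$ are
\begin{align*}
F_i&=\linspan\big(\{1\}\cup\{u_j(\cdot,s_{-i}) : j\neq i,\ s_{-i}\in C_{-i}\}\big),\\
G_i&=\linspan\big(F_i\cup\{u_i(\cdot,s_{-i}) : s_{-i}\in C_{-i}\}\big).
\end{align*}
\end{definition}

Thus two mixed strategies of player $i$ are almost payoff equivalent exactly when they \textbf{agree on} $F_i$, meaning that they give the same integral to each function in $F_i$.

\begin{proposition}
\label{prop:dim}
In every continuous game, $\dim F_i=\rho_i+1$ and $\dim G_i=\dim(\Delta_i/X_i)+1$.
\end{proposition}

\begin{proof}
The differences of mixed strategies span the hyperplane $Z_i\subset V_i$ of measures with total mass zero. So $\rho_i$ is the codimension of $Z_i\cap Y_i$ in $Z_i$, and $\rho_i+1$ is its codimension in $V_i$. Now $Z_i\cap Y_i$ is the common kernel of the functionals $\mu\mapsto\mu(g)$ for $g\in F_i$. Distinct functions give distinct functionals, so this kernel has codimension $\dim F_i$. The same argument applies to $X_i$ and $G_i$.
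\end{proof}

In a separable game $F_i\subseteq\linspan\{1,f_i^1,\ldots,f_i^{m_i}\}$, so separable games have finite rank.

The next lemma is the heart of the support bound. Given a space of functions $F$, call a linear functional $L:F\to\Rm$ \textbf{positive on} $K$ if $L(g)\geq0$ for every $g\in F$ which is nonnegative on $K$.

\begin{lemma}
\label{lem:atoms}
Let $F$ be a finite-dimensional space of continuous functions on a metric space, with $1\in F$. If $L$ is positive on a compact set $K$, then $L$ is a nonnegative combination of at most $\dim F|_K$ evaluations at points of $K$.
\end{lemma}

\begin{proof}
We use induction on $\dim F|_K$. Positivity applied to $\pm g$ shows that $L(g)=0$ whenever $g$ vanishes on $K$. This settles the case of dimension zero, and otherwise lets us replace $F$ by $F|_K$.

The set $\{g\in F: g\geq0,\ \max g=1\}$ is compact and contains $1$. Let $h$ minimize $L$ over this set, and choose $x\in K$ with $h(x)=1$. Every $g\geq0$ in $F$ satisfies
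\[
L(g)\geq L(h)\max g\geq L(h)g(x).
\]
Hence the functional $L'(g)=L(g)-L(h)g(x)$ is positive on $K$, and $L'(h)=0$.

We claim that $L'$ is positive on the compact set $K'=\{y\in K:h(y)=0\}$. Suppose $g>0$ on $K'$. Then $h$ is bounded away from zero on the compact set where $g\leq0$, so $g+Mh\geq0$ on $K$ for large $M$. Therefore $L'(g)=L'(g+Mh)\geq0$. If only $g\geq0$ on $K'$, apply this to $g+\epsilon$ and let $\epsilon\downarrow0$.

Since $h$ vanishes on $K'$ but not on $K$, we have $\dim F|_{K'}<\dim F|_K$. Apply the induction hypothesis to $L'$ and $K'$, and add the point $x$ with weight $L(h)\geq0$.
\end{proof}

For the characterization we need only Lagrange interpolation.

\begin{lemma}
\label{lem:interp}
Let $F$ be a finite-dimensional space of functions and $A$ a subset of their domain. There are a finite set $T\subseteq A$ and functions $\ell^t\in F$ such that
\[
g(x)=\sum_{t\in T}g(t)\ell^t(x)\qquad\text{for all }g\in F\text{ and }x\in A.
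\]
\end{lemma}

\begin{proof}
Among the evaluations at points of $A$, regarded as functionals on $F$, choose a maximal linearly independent family, and let $T$ be the corresponding set of points. By independence there is an $\ell^t\in F$ equal to one at $t$ and zero on the rest of $T$. The function $g-\sum_t g(t)\ell^t$ vanishes on $T$, so by maximality it vanishes on $A$.
\end{proof}

\begin{excont}[cont'd]
Here $F_1=\linspan\{1,x^2\}$ and $F_2=\linspan\{1,y,y^2,y^3\}$, so $\rho=(1,3)$. Let $L$ be integration on $F_1$ against a mixed strategy with second moment $m\leq\frac12$, and let $K=[-1,1]$. The proof of Lemma \ref{lem:atoms} can take $h=x^2$ and place mass $m$ at the point $1$. The remaining mass $1-m$ goes to the zero set $K'=\{0\}$. In Lemma \ref{lem:interp} we can take $T=\{0,1\}$, which gives
\[
u_2(x,y)=(1-x^2)\,u_2(0,y)+x^2\,u_2(1,y).
\]
\end{excont}

\section{Games of Finite Rank}
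\label{sec:rank}

We now prove the two theorems. Subsection \ref{subsec:bound} uses Lemma \ref{lem:atoms} and Subsection \ref{subsec:char} uses Lemma \ref{lem:interp}. Neither subsection depends on the other.

\subsection{Bound on the Size of Equilibrium Supports}
\label{subsec:bound}

For separable games, where all the $\rho_i$ are finite, the following is \cite[Theorem 3.3]{sop}. We state it for all continuous games, since the proof makes no reference to the representation \eqref{eq:sep}.

\begin{theorem}
\label{thm:bound}
Let $\sigma$ be a Nash equilibrium of a continuous game of rank $\rho$. There is a Nash equilibrium $\tau$ with $u_i(\tau)=u_i(\sigma)$ for all $i$, in which every player $i$ with $\rho_i<\infty$ uses at most $\rho_i+1$ pure strategies.

Moreover, $\tau$ can be chosen so that $\tau_i$ is pure for every $i$ such that $\dim\Delta_i/X_i=1$ and $C_i$ is connected.
\end{theorem}

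\begin{proof}
Let $B_i\subseteq C_i$ be the compact set on which the continuous function $u_i(\cdot,\sigma_{-i})$ attains its maximum. Since $\sigma$ is an equilibrium, this maximum is $u_i(\sigma)$ and $\sigma_i$ is concentrated on $B_i$. We choose for each player a mixed strategy $\tau_i$ which is concentrated on $B_i$ and agrees with $\sigma_i$ on $F_i$.

If $\rho_i=\infty$, keep $\tau_i=\sigma_i$. Otherwise apply Lemma \ref{lem:atoms} to the functional $g\mapsto\sigma_i(g)$ on $F_i$, which is positive on $B_i$. This gives a nonnegative measure $\tau_i$ on at most $\dim F_i=\rho_i+1$ points of $B_i$ which agrees with $\sigma_i$ on $F_i$. Its total mass is one because $1\in F_i$.

If $\dim\Delta_i/X_i=1$ and $C_i$ is connected, we choose differently. By Proposition \ref{prop:dim}, $G_i=\linspan\{1,g\}$ for some $g$. The intermediate value theorem gives a point $x$ with $g(x)=\sigma_i(g)$, so $\tau_i=x$ agrees with $\sigma_i$ on $G_i\supseteq F_i$. In particular $u_i(x,s_{-i})=u_i(\sigma_i,s_{-i})$ for all $s_{-i}$. Integration gives $u_i(x,\sigma_{-i})=u_i(\sigma)$, so $x\in B_i$.

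Now fix a player $j$. For $i\neq j$, the payoff $u_j$ belongs to $F_i$ as a function of $s_i$. By Fubini's theorem we may therefore replace $\sigma_i$ by $\tau_i$ for one $i\neq j$ after another, obtaining
\[
u_j(s_j,\tau_{-j})=u_j(s_j,\sigma_{-j})\qquad\text{for all }s_j\in C_j.
\]
This function of $s_j$ takes its maximum value $u_j(\sigma)$ on $B_j$, where $\tau_j$ is concentrated. Hence $\tau_j$ is a best response to $\tau_{-j}$ and $u_j(\tau)=u_j(\sigma)$.
\end{proof}

\subsection{Characterizations of finite rank}
\label{subsec:char}

The second theorem is \cite[Theorem 3.7]{sop}.

\begin{theorem}
\label{thm:char}
The following conditions on a continuous game are equivalent:
\begin{enumerate}
\item It is separable.
\item It has finite rank.
\item For every $i$, each countably supported $\sigma_i\in\Delta_i$ is almost payoff equivalent to a finitely supported $\tau_i\in\Delta_i$ with $\supp(\tau_i)\subseteq\supp(\sigma_i)$.
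\end{enumerate}
\end{theorem}

When the rank is finite, we get separability by interpolating each payoff in the opponents' variables, and we get condition (3) by moving the tail of $\sigma_i$ onto interpolation nodes. When the rank is infinite, we write down a strategy which violates (3).

\begin{proof}
(1 $\Rightarrow$ 2) This was noted after Proposition \ref{prop:dim}.

(2 $\Rightarrow$ 1) Apply Lemma \ref{lem:interp} to each $F_i$ with $A=C_i$, obtaining nodes $T_i$ and functions $\ell_i^t$. Interpolating $u_j$ in each variable $s_i$ with $i\neq j$ gives
\[
u_j(s)=\sum_{t\in T_{-j}}u_j(s_j,t)\prod_{i\neq j}\ell_i^{t_i}(s_i).
\]
Every factor is a continuous function of one player's strategy. Listing for each player all the factors which occur yields \eqref{eq:sep}.

(2 $\Rightarrow$ 3) Apply Lemma \ref{lem:interp} to $F_i$ with $A=\supp(\sigma_i)$. Write $\sigma_i=\mu+\nu$, where $\mu$ is the restriction of $\sigma_i$ to a finite subset of $A$ containing $T$. As this subset grows to exhaust $A$, the mass of $\nu$ tends to zero. So we can arrange that $|\nu(\ell^t)|\leq\sigma_i(\{t\})$ for all $t\in T$. Then
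\[
\tau_i=\mu+\sum_{t\in T}\nu(\ell^t)\,t
\]
is a nonnegative measure on a finite subset of $A$. Integrating the interpolation formula against $\nu$ shows that $\tau_i$ agrees with $\sigma_i$ on $F_i$. In particular its total mass is one.

(3 $\Rightarrow$ 2) Suppose $F_i$ is infinite-dimensional. For $k=1,2,\ldots$ choose a nonzero $h^k\in F_i$ which vanishes at the previously chosen points $x^1,\ldots,x^{k-1}$. Let $x^k$ maximize $|h^k|$, and scale $h^k$ so that $h^k(x^k)=1$. The mixed strategy $\sigma_i=\sum_{k\geq1}2\cdot3^{-k}x^k$ satisfies
\begin{equation}
\label{eq:tail}
\sigma_i(h^k)\geq2\cdot3^{-k}-\sum_{l>k}2\cdot3^{-l}=3^{-k}>0
\end{equation}
for every $k$. But a mixture $\tau_i$ of finitely many of the points $x^l$ has $\tau_i(h^k)=0$ for all large $k$. So no such mixture agrees with $\sigma_i$ on $F_i$, and (3) fails.
\end{proof}

As in the proofs of \cite{sop}, we have taken the support in (3) to be the set of atoms. The theorem also holds for the closed support, and only the last implication needs a change. If $F_i$ is infinite-dimensional, there is a point $x^0$ such that $F_i|_U$ is infinite-dimensional for every ball $U$ centered at $x^0$. Otherwise finitely many balls with finite-dimensional restrictions would cover $C_i$. Let $U^k$ be the closed ball of radius $1/k$ about $x^0$. Choose $h^k$ vanishing at $x^0,\ldots,x^{k-1}$ but not on all of $U^k$, let $x^k$ maximize $|h^k|$ over $U^k$, and scale as before. All later points lie in $U^k$, so \eqref{eq:tail} still holds. The closed support of $\sigma_i$ is now $\{x^0,x^1,\ldots\}$, and the conclusion follows in the same way.

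\section{Conclusions}

We have seen that the rank of a game is, up to one, the dimension of a space of payoff sections, and that both rank theorems follow from elementary facts about such spaces. Other properties of the rank can be read off in the same way. For instance, shrinking the strategy sets cannot increase $\dim F_i$, which gives the sampling property \cite[Corollary 3.5]{sop}. That property and Theorem \ref{thm:bound} are the structural facts behind the algorithm for approximate equilibria in \cite{sop}, which we have not revisited.

The proof of Lemma \ref{lem:atoms} uses only the values of $L$ on $F$, and never a representing measure. It therefore recovers a mixed strategy from its moments in at most $\dim F$ steps. Each step optimizes over the functions in $F$ which are nonnegative on a given set, and we make no claim about the cost of doing so in general.

\end{document}
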